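\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title{Local Cohomology and the Cohen--Macaulay Property of Binomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
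\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\begin{abstract}
We answer questions of Kahle and Miller on the homological invariants of
an arbitrary binomial ideal. We express its local cohomology through cube
complexes carrying rank one local systems, and we characterize the
Cohen--Macaulay and Gorenstein properties by the twisted homology of finite
complexes. We then show that the local systems cannot be dispensed with,
even for radical ideals: the cohomology of any finite complex with any rank
one local system is the local cohomology, below the dimension, of a reduced
binomial ring. It follows that the set of coefficients for which such a ring
is not Cohen--Macaulay may be, up to one point, any subvariety of a torus
defined over the integers. We also show that local cohomology with monomial
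support need not have a rational Hilbert series.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. An ideal $I$ of $S:=k[x_1,\dots,x_n]$ is {\em binomial}
if it has generators with at most two terms. Monomial ideals and toric ideals
are the basic examples, and in both cases the homological algebra of $R:=S/I$
is governed by finite simplicial complexes. For monomial ideals we have the
formulas of Hochster and Takayama and the Cohen--Macaulay criterion of Reisner
\cite{hochster,takayama,reisner}. For toric ideals we have their analogues due
to Trung and Hoa and to Campillo and Mariju\'an \cite{th,cm}.

Primary decomposition has been understood combinatorially for all binomial
ideals \cite{es,km}, but homological invariants have not. Among the open
problems in \cite[Section~17]{km}, Kahle and Miller ask for a combinatorial
formula for the local cohomology of $R$, and for a combinatorial
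characterization of the Cohen--Macaulay and Gorenstein properties. There are
answers for toric face rings \cite{oy} and for monomial quotients of affine
semigroup rings \cite{my}. The closest earlier work is that of Matusevich,
Ordog, and Yu \cite[Theorem~4.3 and Corollary~4.5]{moy}. They give a Hochster
formula and a Reisner criterion when $I$ is {\em cellular}, that is, when each
variable is either nilpotent or a nonzerodivisor in $R$. Here we treat all
binomial ideals over all fields, and we prove that the general answer cannot
have the form that it takes in these cases.

A binomial ideal is determined by the monomials it contains and by the
relations
\begin{equation}\label{relations}
x^u\ \equiv\ \gamma(u,v)\,x^v \pmod I\,;\qquad \gamma(u,v)\in k^*,
\end{equation}
among the remaining monomials. If we forget the scalars in (\ref{relations})
we are left with a combinatorial object, the {\em congruence} of $I$.
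In Section~\ref{sec:congruences} we check that the coefficients $\gamma$
compatible with a given congruence are the characters of a finitely generated
abelian group.

In Section~\ref{sec:formulas} we attach cube complexes to the congruence, and
rank one local systems on them to the coefficients. Theorem~\ref{th:cech} is a
formula for the local cohomology of $R$ with support in any monomial ideal. As
in the classical cases, it is obtained by writing a \v Cech complex in a
monomial basis. The complexes that appear in it may be infinite. However,
Theorem~\ref{th:resolution} shows that a single finite cube complex supports a
free resolution of every ideal with the given congruence. From it we derive, in
Theorem~\ref{th:criterion}, the Betti numbers of $R$ at every prime and
criteria for $R$ to be Cohen--Macaulay or Gorenstein.

Section~\ref{sec:universality} contains our main construction, which goes in
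the opposite direction. Given a finite complex $Y$ and a rank one local system
$L$, we produce in Theorem~\ref{th:realization} and
Corollary~\ref{cor:anycomplex} a homogeneous {\em radical} binomial ideal with
\[
H^i_\mm(R)\ \cong\ H^{i-2}(Y;L)\qquad\hbox{for all } i<\dim R,
\]
where $\mm$ is generated by the variables. Hence any Cohen--Macaulay criterion
for binomial ideals must decide the acyclicity of an arbitrary rank one local
system. We deduce in Theorem~\ref{th:universal} that arbitrary polynomial
conditions on the coefficients occur in this way.

We close with two applications. Although the associated primes of a binomial
ideal over an algebraically closed field are binomial \cite{es}, its
non-Cohen--Macaulay locus may be essentially any subvariety of a torus defined
over $\Z$ (Theorem~\ref{th:locus}). Moreover, the rationality of the Hilbert
series of local cohomology, which holds in the cellular case, fails for radical
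binomial ideals (Theorem~\ref{th:irrational}).

\section{Congruences and coefficients}\label{sec:congruences}

Let $I\neq S$ be a binomial ideal and set $N:=\{u\in\N^n: x^u\notin I\}$. For
$u,v\in N$ we write $u\sim v$ if (\ref{relations}) holds for some scalar
$\gamma(u,v)$, which is then unique. We call $(N,\sim)$ the {\em congruence}
of $I$ and denote by $Q$ the set of its classes. Multiplication by $x_j$
induces a map $q\mapsto x_jq$ from $Q$ to $Q\cup\{*\}$, where $*$ stands for
the monomials in $I$.

As a vector space, $I$ is spanned by the monomial multiples of its binomial
generators. Each of these either has all its terms in $I$ or is a scalar
multiple of a relation (\ref{relations}). We obtain the well-known
decomposition \cite[Proposition~1.11]{es}
\begin{equation}\label{lines}
R\ =\ \bigoplus_{q\in Q}R_q\,,
\end{equation}
where $R_q$ is the line spanned by any monomial in the class $q$.

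Fix a term order $\prec$ refining the total degree and let $u_q$ be the least
element of $q$. By (\ref{lines}), the $x^{u_q}$ are the standard monomials of
$I$. Thus the initial ideal $M:={\rm in}_\prec(I)$ depends only on the
congruence, and so do the integers
\begin{equation}\label{hdelta}
h\ :=\ n-\dim R\ =\ n-\dim S/M\,;\qquad
\delta\ :=\ \deg {\rm lcm}(g_1,\dots,g_l),
\end{equation}
where $g_1,\dots,g_l$ are the minimal generators of $M$.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We denote by $\Lambda$
the abelian group with generators $[u,v]$, for $u\sim v$, and relations
\[
[u,v]+[v,w]=[u,w]\,;\qquad
[u+e_j,v+e_j]=[u,v]\quad\hbox{if } u+e_j\in N.
\]

\begin{proposition}\label{prop:coefficients}
The group $\Lambda$ is finitely generated. Over any field $k$, the assignment
$I\mapsto\gamma$ is a bijection from the binomial ideals with congruence
$(N,\sim)$ to $\Hom(\Lambda,k^*)$.
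\end{proposition}

\begin{proof}
The coefficients of an ideal satisfy the relations of $\Lambda$ and determine
the ideal. Conversely, given $\gamma\in\Hom(\Lambda,k^*)$, let $I_\gamma$ be
the span of the $x^u$ with $u\notin N$ and of the $x^u-\gamma(u,v)x^v$ with
$u\sim v$. The second family of relations shows that $I_\gamma$ is an ideal.
The first shows that each class spans a non-zero line in $S/I_\gamma$, so
$I_\gamma$ has the required congruence.

For $u\in N$, let $\bar u$ be the least element in the class of $u$. The
elements $[u,\bar u]$ generate $\Lambda$. If $u\neq\bar u$, then $u=g+w$ where
$x^g$ is a minimal generator of $M$ and $g\in N$. We have
\[
[u,\bar u]\ =\ [g,\bar g]+[\bar g+w,\bar u]\,;\qquad \bar g+w\prec u.
\]
By induction, the finitely many elements $[g,\bar g]$ generate $\Lambda$.
\end{proof}

\begin{example}\label{ex:det}
Let $c=(c_{ij})$ be a $3\times3$ matrix with entries in $k^*$ and $c_{ii}=1$.
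In $k[x_1,x_2,x_3,w_1,w_2,w_3]$ consider the ideal
\[
I_c\ :=\ \langle w_1,w_2,w_3\rangle^2+
\langle x_ix_j,\ x_iw_j-c_{ij}\,x_iw_i\ :\ i\neq j\rangle .
\]
The quotient has dimension one, and a basis consisting of $1$, the $w_j$, and
the $x_i^a$ and $x_i^aw_i$ with $a\geq1$. All the ideals $I_c$ have the same
congruence. We will decide which of them are Cohen--Macaulay in
Example~\ref{ex:detcont}.
\end{example}

\section{Computing the homological invariants}\label{sec:formulas}

\subsection{Open cube complexes}

Since a product of monomials may vanish in $R$, we need complexes in which
some faces are missing. We write $[r]:=\{1,\dots,r\}$.

\begin{definition}\label{def:cube}
An {\em open cube complex} $X$ consists of sets $X_F$, for $F\subset[r]$, and
maps
\[
d_j^{\,\epsilon}\colon X_F\cup\{*\}\to X_{F\setminus j}\cup\{*\}\,;
\qquad j\in F,\ \epsilon\in\{0,1\},
\]
which fix $*$ and satisfy $d_j^{\,\epsilon}d_l^{\,\eta}=
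d_l^{\,\eta}d_j^{\,\epsilon}$ for $j\neq l$. A {\em local system} $L$ on $X$
over a field $K$ is a family of scalars $\lambda_j^\epsilon(e)\in K^*$, defined
when $d_j^{\,\epsilon}e\neq*$, such that
\[
\lambda_j^\epsilon(e)\,\lambda_l^\eta(d_j^{\,\epsilon}e)\ =\
\lambda_l^\eta(e)\,\lambda_j^\epsilon(d_l^{\,\eta}e)
\qquad\hbox{whenever } d_j^{\,\epsilon}d_l^{\,\eta}e\neq *.
\]
We denote by $H_i(X;L)$ the homology of the complex of $K$-vector spaces with
basis $\bigsqcup_{|F|=i}X_F$ in degree $i$ and differential
\[
\partial e\ :=\ \sum_{j\in F}\sgn(j,F)
\left(\lambda^1_j(e)\,d^1_je-\lambda^0_j(e)\,d^0_je\right).
\]
Here $\sgn(j,F):=(-1)^{|\{l\in F\,:\,l<j\}|}$ and terms involving $*$ are
omitted.
\end{definition}

Geometrically, we glue one cube $[0,1]^F$ for each $e\in X_F$, collapse the
faces sent to $*$ to a point, and delete that point. Then $L$ is a rank one
local system on the resulting space and, for finite $X$, the groups $H_i(X;L)$
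are its Borel--Moore homology.

\subsection{Local cohomology}

Let $J=\langle m_1,\dots,m_r\rangle$ be generated by monomials. For
$F\subset[r]$, let $R^F$ be the localization of $R$ at
$x^\mu:=\prod_{j\notin F}m_j$. It is again a quotient by a binomial ideal. By
(\ref{lines}), it is the direct sum of the lines spanned by its non-zero
monomial fractions. Let $Q^F$ be the set of these lines.

The fraction $x^u/x^{a\mu}$ is non-zero if and only if $u+b\mu\in N$ for all
$b\geq 0$. In that case it spans the same line as $x^v/x^{a\mu}$ if and only if
$u+b\mu\sim v+b\mu$ for large $b$. Thus the sets $Q^F$ and the localization
maps $Q^F\to Q^{F\setminus j}\cup\{*\}$ depend only on the congruence.

We define an open cube complex $C(J)$ by taking $C(J)_F:=Q^F$, letting $d^1_j$
be localization, and setting $d^0_j:=*$. Choose a monomial fraction $f_q$ in
each line $q$. The identities $f_q=\lambda^1_j(q)f_{d^1_jq}$ in
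$R^{F\setminus j}$ define a local system $L_\gamma$, whose scalars are values
of the character $\gamma$.

\begin{theorem}\label{th:cech}
For every binomial ideal $I$, every monomial ideal $J$ as above, and every $i$,
\[
H^i_J(R)\ \cong\ \bigoplus_{C}H_{r-i}(C;L_\gamma),
\]
where $C$ runs over the connected components of $C(J)$.
\end{theorem}

\begin{proof}
Local cohomology is computed by the tensor product over $R$ of the complexes
$R\to R_{m_j}$. Let us place each of them in homological degrees $1$ and $0$.
Then the product has $\bigoplus_{|F|=r-i}R^F$ in degree $r-i$, and its homology
there is $H^i_J(R)$. In the basis $\{f_q\}$ its differential is that of
Definition~\ref{def:cube}.
\end{proof}

When $I$ is cellular we may discard the nilpotent generators of $J$ and assume
that all the $m_j$ are nonzerodivisors. The next corollary explains why no
local systems are needed in \cite{moy}.

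\begin{corollary}\label{cor:cellular}
Suppose that $m_1,\dots,m_r$ are nonzerodivisors in $R$. For
$q\in Q^\emptyset$, let $\Delta_q$ be the simplicial complex of all
$F\subset[r]$ with $q\subset R^F$. Then
\[
H^i_J(R)\ \cong\ \bigoplus_{q\in Q^\emptyset}\tilde H_{r-i-1}(\Delta_q;k).
\]
\end{corollary}

\begin{proof}
Each $R^F$ is a subring of $R^\emptyset$, so we may use the same generator for
a line in all the rings that contain it. Then all the scalars $\lambda^1_j$
equal $1$, and the component of $q$ has exactly one cube for each face of
$\Delta_q$.
\end{proof}

\begin{example}\label{ex:detcont}
In Example~\ref{ex:det} take $J=\langle x_1,x_2,x_3\rangle$, whose radical in
$R$ is $\mm$. One component of $C(J)$ consists of the three cubes given by
$w_1,w_2,w_3\in R$ and the three squares given by $w_i\in R_{x_i}$. Every
square is a face of every cube, so this component is homotopy equivalent to the
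graph $K_{3,3}$. Up to the signs of its rows, the boundary matrix is $c$. Any
other component has at most one cube of dimension three, and that cube has
non-zero boundary. Hence $H^0_\mm(R)\cong\ker c$, and $R$ is Cohen--Macaulay if
and only if $\det c\neq0$.
\end{example}

\subsection{A finite criterion}

We continue to write $x^{u_q}$ for its image in $R$. If $x_jq\neq*$, then
\[
x_j\,x^{u_q}\ =\ \gamma_j(q)\,x^{u_{x_jq}}\,;\qquad
\gamma_j(q):=\gamma(u_q+e_j,\,u_{x_jq}).
\]
With $\delta$ as in (\ref{hdelta}), consider the finite set of cubes
\begin{equation}\label{cubes}
X\ :=\ \{(q,F)\ :\ q\in Q,\ F\subset[n],\ |u_q|+|F|\leq\delta\}.
\end{equation}
Let $\KK_i$ be the free $S$-module on the cubes with $|F|=i$, and set
\begin{equation}\label{differential}
\partial(q,F)\ :=\ \sum_{j\in F}\sgn(j,F)
\big(\gamma_j(q)\cdot(x_jq,F\setminus j)-x_j\cdot(q,F\setminus j)\big),
\end{equation}
where the first term is omitted if $x_jq=*$. All the cubes on the right belong
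to $X$, since $|u_{x_jq}|\leq|u_q|+1$.

Cellular resolutions of monomial and lattice ideals were constructed by Bayer
and Sturmfels \cite{bs}. The following theorem provides one for every binomial
ideal. Its proof uses the familiar idea of cutting down a standard resolution
by means of normal forms (cf.\ \cite{brown}).

\begin{theorem}\label{th:resolution}
The complex $\KK$ is a free resolution of $R$ over $S$.
\end{theorem}

\begin{proof}
Let $\KK'$ be defined in the same way, without the inequality in (\ref{cubes}).
It is the Koszul complex of the polynomial ring $R\otimes_kS$ on the regular
sequence $x_j\otimes1-1\otimes x_j$, written in the $S$-basis
$\{x^{u_q}\otimes1\}$. Hence $\KK'$ is a free resolution of $R$ over $S$, and
it is enough to show that $\KK'/\KK$ is acyclic.

Give $(q,F)$ the weight $u_q+\sum_{j\in F}e_j$, and filter $\KK'$ by weight
using $\prec$. The second term in (\ref{differential}) has smaller weight than
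$(q,F)$. So does the first, unless $x_jx^{u_q}$ is a standard monomial. In that
case the weight is unchanged and $\gamma_j(q)=1$. The graded piece of weight
$w$ is therefore the degree $w$ part of the Koszul complex of $S/M$, tensored
over $k$ with $S$. Its homology is $\Tor^S(S/M,k)_w\otimes_kS$. By the Taylor
resolution, this vanishes unless $x^w$ divides ${\rm lcm}(g_1,\dots,g_l)$, and
in particular it vanishes when $|w|>\delta$. Since $\prec$ refines the degree,
$\KK'/\KK$ is an increasing union of finite iterated extensions of acyclic
complexes.
\end{proof}

For $\sigma\subset[n]$, let $X^\sigma$ be the open cube complex with cubes
(\ref{cubes}) and faces
\[
d^1_j(q,F):=(x_jq,F\setminus j)\,;\qquad
d^0_j(q,F):=\begin{cases}(q,F\setminus j)&\hbox{if }j\in\sigma,\\
{*}&\hbox{if }j\notin\sigma,\end{cases}
\]
where $(*,F\setminus j)$ means $*$. These $2^n$ finite complexes depend only on
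the congruence. Given a prime $\pp\subset S$ with residue field $\kappa(\pp)$,
let $p_j\in\kappa(\pp)$ be the image of $x_j$ and let
$\sigma:=\{j:p_j\neq0\}$. The scalars $\lambda^1_j(q,F):=\gamma_j(q)$ and
$\lambda^0_j(q,F):=p_j$ define a local system $L_{\gamma,\pp}$ on $X^\sigma$.

\begin{theorem}\label{th:criterion}
Let $I$ be a binomial ideal, let $\pp\supset I$ be a prime, and let $h_\pp$ be
the height of $IS_\pp$.
\begin{enumerate}
\item $\Tor_i^S(R,\kappa(\pp))\cong H_i(X^\sigma;L_{\gamma,\pp})$ for all $i$.
\item $R_\pp$ is Cohen--Macaulay if and only if
$H_i(X^\sigma;L_{\gamma,\pp})=0$ for all $i>h_\pp$. It is Gorenstein if and
only if, in addition, $H_{h_\pp}(X^\sigma;L_{\gamma,\pp})$ has dimension one.
\item If $I$ is homogeneous for some positive weights, then $R$ is
Cohen--Macaulay, or Gorenstein, if and only if the corresponding condition
holds for $\pp=\mm$. In this case $\sigma=\emptyset$ and $h_\pp=h$.
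\end{enumerate}
\end{theorem}

\begin{proof}
The complex $\KK\otimes_S\kappa(\pp)$ is the chain complex of $X^\sigma$ with
coefficients in $L_{\gamma,\pp}$, which gives the first assertion. By the
Auslander--Buchsbaum formula, $R_\pp$ is Cohen--Macaulay exactly when its
projective dimension over $S_\pp$ is at most $h_\pp$. Its type is then its last
Betti number. This proves the second assertion. The third holds because, for
positively graded rings, both properties may be tested at $\mm$ (see \cite{bh}).
\end{proof}

\begin{corollary}\label{cor:closed}
Fix a congruence that is homogeneous for some positive weights. The set of
$\gamma\in\Hom(\Lambda,k^*)$ for which $S/I_\gamma$ is not Cohen--Macaulay is
the zero set of an ideal of $\Z[\Lambda]$ that does not depend on $k$. The same
holds for the Gorenstein property.
\end{corollary}

\begin{proof}
The boundary maps of $X^\emptyset$ are obtained by evaluating at $\gamma$ fixed
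finite matrices over $\Z[\Lambda]$. A lower bound on the dimension of $H_i$ is
an upper bound on ${\rm rank}\,\partial_i+{\rm rank}\,\partial_{i+1}$, so it
defines a finite union of sets given by the vanishing of minors.
\end{proof}

\section{Universality}\label{sec:universality}

We will now prove that nothing more can be said in general about the closed set
in Corollary~\ref{cor:closed}. The determinant in Example~\ref{ex:detcont}
detects an embedded component, and one might hope for a simpler criterion when
$I$ is radical. For this reason all the ideals constructed from here on will be
radical.

\subsection{The ring of a local system}

Let $\Delta$ be a simplicial complex on a finite vertex set $V$ that
triangulates a PL manifold of dimension $d$, possibly with boundary. Then
$\Delta$ is pure, and the link of each non-empty face $G$ is a sphere or a ball
of dimension $d-|G|$. After subdividing we may assume that $|V|\geq d+2$. Let
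$\Sigma\supset\Delta$ consist of all subsets of $V$ with at most $d+2$ elements.
Its Stanley--Reisner ring $k[\Sigma]$ is Cohen--Macaulay of dimension $d+2$
\cite{reisner}.

Let $A$ be an integral domain; until Section~\ref{sec:applications} we only
need $A=k$. A rank one local system $L$ on $\Delta$ over $A$ is given by units
$t_{uv}\in A^*$, for $\{u,v\}\in\Delta$, such that $t_{uv}t_{vw}=t_{uw}$
whenever $\{u,v,w\}\in\Delta$. For a non-empty face $\tau$, let $L_\tau$ be the
$A$-module with generators $\ell_v$, $v\in\tau$, and relations
$\ell_u=t_{uv}\ell_v$. It is free of rank one, and for $\tau\subset\tau'$ there
is a natural isomorphism $L_\tau\to L_{\tau'}$. The groups $H^i(\Delta;L)$ are
computed by the simplicial cochain complex with terms
$\bigoplus_{|\tau|=i+1}L_\tau$. We write $L^j_\tau$, $j\in\Z$, for the tensor
powers of $L_\tau$.

Let $P:=A[x_v,y_v,z_v:v\in V]$. For each non-empty $\tau\in\Delta$ we define
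\[
\varphi_\tau\colon P\to A[s_v:v\in\tau]\otimes_A\Sym(L_\tau)\,;\qquad
x_v\mapsto s_v,\quad y_v\mapsto s_v\ell_v^2,\quad z_v\mapsto s_v\ell_v^3
\]
for $v\in\tau$, sending the remaining variables to zero. For each
$\tau\in\Sigma$, let $\psi_\tau\colon P\to A[x_v:v\in\tau]$ send all variables
other than the $x_v$, $v\in\tau$, to zero.

\begin{definition}\label{def:ring}
We denote by $R(\Delta,L)$ the quotient of $P$ by the intersection of the
kernels of all the maps $\varphi_\tau$ and $\psi_\tau$.
\end{definition}

The corresponding projective scheme is a bundle of cuspidal cubics, twisted by
$L$, over the Stanley--Reisner scheme of $\Delta$, to which we have attached
that of $\Sigma$ along the cusps. The purpose of the cubic is that the first
cohomology group of its structure sheaf is a line on which the torus acts with
weight one. The purpose of $\Sigma$ is to remove the untwisted cohomology of
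$\Delta$.

We grade $P$ by $\Z^V\times\Z$, giving $x_v,y_v,z_v$ the degrees $(e_v,0)$,
$(e_v,2)$, $(e_v,3)$. For $a\in\Z^V$ we put $|a|:=\sum_va_v$.

\begin{lemma}\label{lem:pieces}
The ring $R=R(\Delta,L)$ is reduced and graded. Its non-zero graded pieces
have $a\in\N^V$ and are
\begin{align*}
R_{a,0}&=A\,x^a&&\hbox{for }\supp(a)\in\Sigma,\\
R_{a,j}&=L^j_{\supp(a)}&&\hbox{for }\supp(a)\in\Delta,\ 2\leq j\leq3|a|.
\end{align*}
Non-zero products are given by the natural maps of tensor powers. If $A=k$,
then $R$ has dimension $d+2$ and is defined by a homogeneous binomial ideal
whose congruence depends only on $\Delta$.
\end{lemma}

\begin{proof}
The maps $\varphi_\tau$ and $\psi_\tau$ are graded maps to domains, so $R$ is
graded and reduced. The only monomial of degree $(a,0)$ is $x^a$, and it is
non-zero in $R$ exactly when $\supp(a)\in\Sigma$.

A non-zero integer $j$ is a sum of $|a|$ elements of $\{0,2,3\}$ if and only if
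$2\leq j\leq3|a|$. A monomial of such a degree $(a,j)$ is killed by every
$\psi_\tau$, and it survives under $\varphi_\tau$ exactly when
$\supp(a)\subset\tau$. Its image is then $s^a$ times the image in $L^j_\tau$ of
a generator of $L^j_{\supp(a)}$ which does not depend on $\tau$. This gives the
description of the pieces and of the products.

If $A=k$, the pieces have dimension at most one, so the defining ideal is
spanned by monomials and binomials. Two monomials outside the ideal are
congruent exactly when they have the same degree. Finally, the images of
$\varphi_\tau$ and $\psi_\tau$ have dimensions $|\tau|+1$ and $|\tau|$.
\end{proof}

The next theorem may be viewed as a twisted form of the K\"unneth formula of
Goto and Watanabe for Segre products \cite{gw}.

\begin{theorem}\label{th:realization}
Let $A=k$ and $R=R(\Delta,L)$. Then
\[
H^i_\mm(R)\ \cong\ H^{i-2}(\Delta;L)\qquad\hbox{for all } i<d+2=\dim R.
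\]
\end{theorem}

\begin{proof}
Let $\fa:=\bigoplus_{j\geq2}R_{a,j}$. Since $R/\fa=k[\Sigma]$ is
Cohen--Macaulay of dimension $d+2$, we have $H^i_\mm(R)\cong H^i_\mm(\fa)$ for
$i<d+2$. As $y_v^3=x_vz_v^2$ in $R$, we may compute $H^i_\mm(\fa)$ with the
\v Cech complex on the elements $x_v$ and $z_v$. Fix a degree
$(a,j)\in\Z^V\times\Z$, and let $\CC$ be the part of this complex in that
degree. Its summands are indexed by pairs $(U,W)$ of subsets of $V$, and are
obtained by inverting $\prod_{v\in U}x_v\prod_{v\in W}z_v$.

We begin by identifying these summands. Let $G:=\{v:a_v<0\}$. We say that
$T\subset V$ is {\em admissible} if $G\subset T$ and $T\cup\supp(a)$ is a
non-empty face of $\Delta$. For such $T$ we set $E_T:=L^j_{T\cup\supp(a)}$. The
summand of $\CC$ indexed by $(U,W)$ is the direct limit, as $b\to\infty$, of
the pieces of $\fa$ of degrees
\[
\Big(a+b\sum_{v\in U}e_v+b\sum_{v\in W}e_v,\ \ j+3b\,|W|\Big).
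\]
By Lemma~\ref{lem:pieces}, it is non-zero if and only if $T:=U\cup W$ is
admissible and
\begin{equation}\label{conditions}
W\neq\emptyset\ \hbox{ if } j<2\,;\qquad
U\neq\emptyset\ \hbox{ if } j>3|a|.
\end{equation}
In that case, division by $\prod_{v\in W}\ell_v^{3b}$ identifies it with $E_T$.
The localization maps between non-zero summands then become the natural
isomorphisms.

Let $\CC'\supset\CC$ be the complex defined by the same formulas, with a
summand $E_{U\cup W}$ for every pair whose union is admissible, whether or not
(\ref{conditions}) holds. Let $\DD$ be the complex with a summand $E_T$ in
degree $|T|$ for each admissible $T$, and with the simplicial coboundary as
differential. Projection to the summands with $W=\emptyset$, and to those with
$U=\emptyset$, gives two surjective maps of complexes
\[
\pi_x,\ \pi_z\colon\ \CC'\to\DD.
\]
We claim that their kernels are acyclic. Filter $\ker\pi_x$ by
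$|U\cup W|+|W|$. The part of the differential that preserves this number adds
to $U$ an element of $W$. Hence the associated graded complex is a direct sum,
over the pairs $T\supset W\neq\emptyset$, of complexes indexed by the sets $U$
with $T\setminus W\subset U\subset T$. Up to a shift, each of these is a tensor
product of $|W|\geq1$ copies of the acyclic complex $k\to k$. This proves the
claim for $\pi_x$, and the argument for $\pi_z$ is symmetric.

Note also that $\DD$ is acyclic if $a_v>0$ for some $v$. Indeed, a set $T$ not
containing $v$ is then admissible if and only if $T\cup\{v\}$ is, so $\DD$ is
the mapping cone of an isomorphism.

We may now compute the cohomology of $\CC$. If exactly one of the inequalities
$j<2$ and $j>3|a|$ holds, then $\CC$ is $\ker\pi_x$ or $\ker\pi_z$, and it is
acyclic. If neither holds, then $\CC=\CC'$ has the same cohomology as $\DD$.
This is zero, because $|a|>0$.

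There remains the case $3|a|<j<2$. Here $|a|\leq0$, so the empty set is not
admissible, and we have an exact sequence
\[
0\longrightarrow\CC\longrightarrow\CC'
\xrightarrow{\ (\pi_x,\pi_z)\ }\DD\oplus\DD\longrightarrow0.
\]
Since $\pi_x$ is an isomorphism in cohomology, it follows that
$H^i(\CC)\cong H^{i-1}(\DD)$. If $a=0$, then $j=1$ and $\DD$ is the cochain
complex of $\Delta$ with coefficients in $L$, shifted by one. We get
$H^i(\CC)\cong H^{i-2}(\Delta;L)$. If $a\neq0$, then $\DD$ is acyclic unless
$\supp(a)=G\in\Delta$. In that case the isomorphisms $L^j_G\to E_T$ trivialize
the coefficients, and
\[
H^i(\CC)\ \cong\ \tilde H^{\,i-|G|-2}(\lk G;k).
\]
As $\lk G$ is a sphere or a ball of dimension $d-|G|$, this group vanishes for
$i<d+2$. Thus only the degree $(0,1)$ contributes when $i<d+2$, and the theorem
follows.
\end{proof}

\begin{corollary}\label{cor:anycomplex}
Let $Y$ be a finite connected CW complex and $L$ a rank one local system on $Y$
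over $k$. There is a homogeneous radical binomial ideal, whose congruence does
not depend on $k$ or $L$, such that its quotient $R$ satisfies
$H^i_\mm(R)\cong H^{i-2}(Y;L)$ for all $i<\dim R$. This ring is Cohen--Macaulay
at every prime other than $\mm$, and it is Cohen--Macaulay if and only if
$H^i(Y;L)=0$ for all $i$.
\end{corollary}

\begin{proof}
Replace $Y$ by a homotopy equivalent finite simplicial complex and embed it in
$\mathbb R^d$, with $d>\dim Y$. A regular neighborhood $\Delta$ of $Y$ is a
compact PL $d$-manifold that deformation retracts to $Y$ \cite[Chapter~3]{rs}.
We take $R=R(\Delta,L)$. Since $H^i(Y;L)=0$ for $i\geq d$, the formula and the
last assertion follow from Theorem~\ref{th:realization}. By local duality, the
modules $\Ext^i_P(R,P)$ have finite length when $i$ exceeds the codimension of
$R$. Hence $R$ is Cohen--Macaulay away from $\mm$.
\end{proof}

\begin{example}\label{ex:knot}
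Let $\Delta$ triangulate the exterior of a knot in the three-sphere, and let
$L_c$ have monodromy $c\in\mathbb C^*$ along a meridian. Then
$H^3(\Delta;L_c)=0$, and the other cohomology groups all vanish exactly when
$c\neq1$ and $c$ is not a root of the Alexander polynomial \cite{milnor}. For
the figure-eight knot, the reduced five-dimensional ring $R(\Delta,L_c)$ is
therefore Cohen--Macaulay if and only if
\[
(c-1)(c^2-3c+1)\ \neq\ 0.
\]
The values $c=2$ and $c=(3+\sqrt5)/2$ give radical ideals with the same
congruence. Their coefficients satisfy the same multiplicative relations, since
neither value is a root of unity. Only the first is Cohen--Macaulay.
\end{example}

\subsection{Prescribing the coefficients}

We write $\one:=(1,\dots,1)$. The spaces $Y_f$ in the following proof are of
the kind used by Wang \cite{wang} to realize arbitrary cohomology jump loci.

\begin{theorem}\label{th:universal}
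Let $f_1,\dots,f_s\in\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$. There is a family of
homogeneous binomial ideals $I_c$, with a fixed congruence and with
coefficients that are Laurent monomials in $c$, such that for every field $k$
and every $c\in(k^*)^m$:
\begin{enumerate}
\item $I_c$ is radical.
\item $S/I_c$ fails to be Cohen--Macaulay if and only if $c=\one$ or
$f_1(c)=\dots=f_s(c)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The wedge of the torus $(S^1)^m$ and a two-sphere has fundamental group $\Z^m$.
Its second homotopy group is the free $\Z[t^{\pm1}]$-module generated by the
sphere. Given $f\in\Z[t^{\pm1}]$, let $Y_f$ be obtained by attaching a
three-cell along $f$, and let $L_c$ be the local system given by the character
$c$ of $\Z^m$. The cellular cochain complex of $Y_f$ with coefficients in $L_c$
is the direct sum of the Koszul complex on $c_1-1,\dots,c_m-1$ and of the
complex
\begin{equation}\label{twoterm}
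k\xrightarrow{\ f(c)\ }k
\end{equation}
in degrees $2$ and $3$. Thus it has non-zero cohomology if and only if $c=\one$
or $f(c)=0$.

Let $Y:=Y_{f_1}\times\dots\times Y_{f_s}$, and pull back the character $c$
along the sum map $\pi_1(Y)=(\Z^m)^s\to\Z^m$. The resulting local system is the
external tensor product of the $L_c$. By the K\"unneth formula, it has non-zero
cohomology if and only if $c=\one$ or all the $f_i(c)$ vanish.

We now apply Corollary~\ref{cor:anycomplex} to $Y$. On the manifold $\Delta$ in
its proof, our local system is given by $t_{uv}=c^{\,\omega(u,v)}$ for a fixed
simplicial cocycle $\omega$ with values in $\Z^m$. By Lemma~\ref{lem:pieces},
the coefficients of the ideal are products of the $t_{uv}$, and so they are
Laurent monomials in $c$.
\end{proof}

\begin{remark}
If $k$ has more than two elements, the exceptional point may be removed. We
regard the $f_i$ as polynomials in one more variable $t_0$, and give $c_0$ a
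fixed value different from $0$ and $1$.
\end{remark}

\section{Applications}\label{sec:applications}

Our first application is obtained by treating the coefficients as variables.

\begin{theorem}\label{th:locus}
Let $k$ be algebraically closed, and let $Z\subset(k^*)^m$ be the zero set of
finitely many Laurent polynomials with integer coefficients. There is a radical
ideal, generated by monomials and differences of monomials, whose variety lies
in $(k^*)^m\times k^l$, for some $l$, and has non-Cohen--Macaulay locus
$(Z\cup\{\one\})\times\{0\}$.
\end{theorem}

\begin{proof}
Take $\Delta$ and $\omega$ as in the proof of Theorem~\ref{th:universal}. Let
\[
A\ :=\ k[t_1,\dots,t_m,t'_1,\dots,t'_m]/\langle t_it'_i-1\rangle
\ =\ k[t^{\pm1}],
\]
and let $\RR:=R(\Delta,L)$ for the local system $t_{uv}=t^{\,\omega(u,v)}$ over
$A$. By Lemma~\ref{lem:pieces}, $\RR$ is reduced, and the distinct non-zero
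images of monomials form a $k$-basis of it. Its defining ideal over $k$ is
therefore spanned by monomials and differences of monomials.

The same lemma shows that $\RR$ is free over $A$ and that its fiber over $c$ is
$S/I_c$. Since $A$ is regular, $\RR$ is Cohen--Macaulay at a point if and only
if the fiber through that point is \cite[Theorem~23.3]{matsumura}. The result
now follows from Corollary~\ref{cor:anycomplex} and Theorem~\ref{th:universal}.
\end{proof}

The second application concerns the shape of Theorem~\ref{th:cech}. Hochster's
formula writes the multigraded Hilbert series of local cohomology as a finite
sum of rational functions. The same is true for cellular ideals and monomial
supports \cite[Theorem~4.3]{moy}. One might therefore expect that, for any
binomial ideal, the degrees can be divided into finitely many sets, defined by
linear inequalities and congruences, on each of which the dimension of
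$H^i_J(R)$ is constant, or at least polynomial. The generating function of these
dimensions over a coordinate quadrant would then be rational. We show that this
is false.

\begin{theorem}\label{th:irrational}
There are radical binomial ideals with quotient $R$ graded by $\Z^V\times\Z^2$,
and monomial ideals $J$, with the following properties.
\begin{enumerate}
\item Over any field, $\dim_kH^3_J(R)_{(0,j,j')}=\gcd(j,j')$ for all
$j,j'\geq1$.
\item Over any field containing $\FF_p(\theta)$, with $\theta$ transcendental,
$R$ is standard graded and, for $j\geq1$, the dimension of
$H^3_J(R)_{(0,j,0)}$ is $1$ if $j$ is a power of $p$ and $0$ otherwise.
\end{enumerate}
In neither case is the generating function of these dimensions rational.
\end{theorem}

\begin{proof}
Let $\Delta$ be any finite simplicial complex with two rank one local systems
$L$ and $L'$ over a domain $A$. As in Definition~\ref{def:ring}, let $R$ be the
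quotient of $A[x_v,z_v,z'_v:v\in V]$ by the common kernel of the maps to
$A[s_v:v\in\tau]\otimes_A\Sym(L_\tau\oplus L'_\tau)$, for non-empty
$\tau\in\Delta$, given by
\[
x_v\mapsto s_v,\qquad z_v\mapsto s_v\ell_v,\qquad z'_v\mapsto s_v\ell'_v
\]
if $v\in\tau$, and by zero otherwise. We give these variables the degrees
$(e_v,0,0)$, $(e_v,1,0)$, $(e_v,0,1)$. The proof of Lemma~\ref{lem:pieces} shows
that $R$ is reduced and that, apart from $A$ in degree zero, its non-zero pieces
are
\[
R_{a,j,j'}\ =\ L^j_{\supp(a)}\otimes (L'_{\supp(a)})^{j'}\,;\qquad
\supp(a)\in\Delta,\quad j,j'\geq0,\quad j+j'\leq|a|,
\]
with $0\neq a\in\N^V$. Let $J:=\langle x_vz_vz'_v:v\in V\rangle$ and fix
$(j,j')\neq(0,0)$. In degree $(0,j,j')$, the localization of $R$ at
$\prod_{v\in T}x_vz_vz'_v$ equals $L^j_T\otimes(L'_T)^{j'}$ if $T$ is a
non-empty face of $\Delta$, and is zero otherwise. The \v Cech complex then
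gives
\begin{equation}\label{powers}
H^i_J(R)_{(0,j,j')}\ \cong\ H^{i-1}\big(\Delta;L^j\otimes(L')^{j'}\big).
\end{equation}

For the first assertion, take $A=k[t^{\pm1}]$ and let $\Delta$ triangulate
$S^1\times S^1$. Let $L$ and $L'$ be given by cocycles with values in the powers
of $t$, with monodromies $(t,1)$ and $(1,t)$. As in Theorem~\ref{th:locus}, $R$
is defined over $k$ by a binomial ideal. For $i=3$, the group (\ref{powers}) is
$A/\langle t^j-1,\,t^{j'}-1\rangle$, which has dimension $\gcd(j,j')$. If $\phi$
denotes Euler's function, the coefficient of $\eta^{j'}$ in
$\sum_{j,j'\geq1}\gcd(j,j')\,\xi^j\eta^{j'}$ is
\[
\sum_{e\mid j'}\phi(e)\,\frac{\xi^e}{1-\xi^e}\,.
\]
It has a pole at every primitive $j'$-th root of unity. On the other hand, when
a rational function of $\xi$ and $\eta$ is expanded in powers of $\eta$, the
poles of all the coefficients lie in one finite set. Hence the series is not
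rational.

For the second assertion we use an example of Lech \cite{lech}. Take $A=k$, let
$\Delta$ be homotopy equivalent to $Y_f$ with $f=t_2-t_1-1$, let $L=L_c$ with
$c=(\theta,1+\theta)$, and let $L'$ be trivial. By (\ref{twoterm}) and
(\ref{powers}), $H^3_J(R)_{(0,j,0)}$ has dimension one if
$(1+\theta)^j=1+\theta^j$, and vanishes otherwise. Write $j=p^eb$ with $b$
prime to $p$. Then $(1+\theta)^j=(1+\theta^{p^e})^b$ contains the non-zero term
$b\,\theta^{p^e}$, so the equality holds exactly when $b=1$. The series
$\sum_e\xi^{p^e}$ has infinitely many terms and arbitrarily long gaps, and
therefore it is not rational.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} D.~Bayer and B.~Sturmfels.
Cellular resolutions of monomial modules.
{\em J. Reine Angew. Math.}, 502:123--140, 1998.

\bibitem{brown} K.~S. Brown.
The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem.
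In {\em Algorithms and Classification in Combinatorial Group Theory},
pages 137--163. Springer, 1992.

\bibitem{bh} W.~Bruns and J.~Herzog.
{\em Cohen--Macaulay Rings}. Cambridge University Press, 1993.

\bibitem{cm} A.~Campillo and C.~Mariju\'an.
Higher order relations for a numerical semigroup.
{\em S\'em. Th\'eor. Nombres Bordeaux}, 3:249--260, 1991.

\bibitem{es} D.~Eisenbud and B.~Sturmfels.
Binomial ideals. {\em Duke Math. J.}, 84:1--45, 1996.

\bibitem{gw} S.~Goto and K.~Watanabe.
On graded rings, I. {\em J. Math. Soc. Japan}, 30:179--213, 1978.

\bibitem{hochster} M.~Hochster.
Cohen--Macaulay rings, combinatorics, and simplicial complexes.
In {\em Ring Theory II}, pages 171--223. Dekker, 1977.

\bibitem{km} T.~Kahle and E.~Miller.
Decompositions of commutative monoid congruences and binomial ideals.
{\em Algebra Number Theory}, 8:1297--1364, 2014.

\bibitem{lech} C.~Lech.
A note on recurring series. {\em Ark. Mat.}, 2:417--421, 1953.

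\bibitem{matsumura} H.~Matsumura.
{\em Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{moy} L.~F. Matusevich, E.~Ordog, and B.~Yu.
A generalization of the Ishida complex with applications.
arXiv:2212.01511, 2022.

\bibitem{my} L.~F. Matusevich and B.~Yu.
Graded local cohomology of modules over semigroup rings.
{\em J. Algebra}, 641, 2024.

\bibitem{milnor} J.~Milnor.
Infinite cyclic coverings.
In {\em Conference on the Topology of Manifolds}, pages 115--133.
Prindle, Weber \& Schmidt, 1968.

\bibitem{oy} R.~Okazaki and K.~Yanagawa.
Dualizing complex of a toric face ring.
{\em Nagoya Math. J.}, 196:87--116, 2009.

\bibitem{reisner} G.~A. Reisner.
Cohen--Macaulay quotients of polynomial rings.
{\em Adv. Math.}, 21:30--49, 1976.

\bibitem{rs} C.~P. Rourke and B.~J. Sanderson.
{\em Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem{takayama} Y.~Takayama.
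Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals.
{\em Bull. Math. Soc. Sci. Math. Roumanie}, 48:327--344, 2005.

\bibitem{th} N.~V. Trung and L.~T. Hoa.
Affine semigroups and Cohen--Macaulay rings generated by monomials.
{\em Trans. Amer. Math. Soc.}, 298:145--167, 1986.

\bibitem{wang} B.~Wang.
Examples of topological spaces with arbitrary cohomology jump loci.
arXiv:1304.0239, 2013.

\end{thebibliography}

\end{document}
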